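\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\Stay}{\mathrm{Stay}}
\numberwithin{equation}{section}

\begin{document}

\title[Capacity of the Range on Free Products: a Short Proof]{A Short Proof of the Existence of the Asymptotic Capacity of the Range on Free Products of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilch proved that the capacity of the range of a random walk on a free product of graphs grows at a deterministic, strictly positive linear rate if the spectral radius is smaller than one. We give a short, self-contained proof of this theorem. It combines an exact addition formula for the capacity with a counting argument for regeneration times. It uses no generating functions and needs only transience of the walk.
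\end{abstract}

\maketitle

\section{Introduction}

Let $V_1$ and $V_2$ be two rooted, at most countable sets carrying transition matrices $P_1$ and $P_2$. Their free product $V=V_1\ast V_2$ consists of the finite words whose letters are non-root elements taken alternately from the two sets. We study the random walk $(X_n)_{n\in\N_0}$ on $V$ which starts at the empty word $o$ and, in each step, picks one of the two matrices at random and applies it at the end of the current word. Section~\ref{sec:setting} contains the precise model and its standing assumptions. The \emph{range} at time $n$ is $\R_n:=\{X_0,\dots,X_n\}$, and the \emph{capacity} of a finite set $A\subset V$ is
$$
\Capa(A):=\sum_{x\in A}\P_x[S_A=\infty],\qquad \text{where } S_A:=\inf\{n\geq 1\mid X_n\in A\}
$$
and $\P_x$ is the law of the walk started at $x$. We write $\P=\P_o$.

The law of large numbers for $\Capa(\R_n)$ on $\mathbb{Z}^d$ goes back to Jain and Orey \cite{JO}. Mrazovi\'c, Sandri\'c and \v{S}ebek \cite{MSS} obtained it for symmetric walks on finitely generated groups from Kingman's subadditive ergodic theorem. A free product of graphs is in general not homogeneous, so that argument does not carry over directly. Let $\varrho:=\limsup_{n\to\infty}\P[X_n=o]^{1/n}$. The purpose of this note is to give a simple proof of the main theorem of Gilch \cite[Theorem 1.1]{G24}:

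\begin{theorem}\label{th:main}
If $\varrho<1$, then $\Capa(\R_n)/n$ converges almost surely to a constant $\mathfrak{c}\in(0,1]$.
\end{theorem}

The proof in \cite{G24} cuts the trajectory at the times when the successive letters of $X_n$ become final. The resulting pieces may overlap, and the overlaps are recorded by an auxiliary Markov chain whose states contain finite subsets of $V$. That proof imports the positive recurrence of this chain, an estimate for the overlaps and the law of large numbers for $|\R_n|$ from \cite{G22}. From \cite{G07} it imports the convergence of the walk to an infinite word and the existence and positivity of the rate of escape. More recently, Gilch \cite{G25} has built a renewal structure on the same random times, and Gilch and Oppelmayer \cite{GO} have proved a general limit theorem for ``cone-additive'' functions of the path. Both articles rest on generating function techniques and on \cite{G07}.

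None of these results is needed here. We cut the trajectory at regeneration times, where past and future do not overlap. The capacity is then, up to an initial term, exactly a sum of i.i.d.\ random variables. A count of first and last visits shows that the pieces have finite mean length, and a single piece of length two shows that $\mathfrak{c}>0$. Besides basic facts on Markov chains we use two textbook theorems \cite[Sections 2.4 and 4.6]{D}. One is the strong law of large numbers for i.i.d.\ variables which are integrable or non-negative. The other is L\'evy's zero-one law: $\P[F\mid X_0,\dots,X_n]\to\mathbf{1}_F$ almost surely for every event $F$ determined by the trajectory.

The ingredients have the following origins. The treatment of regeneration times in Section~\ref{sec:existence}, including the use of the expected size of the range, is adapted from the work of Lyons, Pemantle and Peres \cite{LPP} on Galton--Watson trees. Related decompositions along cones appear in Nagnibeda and Woess \cite{NW} and in Ha\"{\i}ssinsky, Mathieu and M\"uller \cite{HMM}. Splitting the capacity at separating vertices is an idea of \cite[Section 3]{G24}, which Lemma~\ref{lem:addition} condenses into one identity. Almost the same regeneration times as ours are used for the central limit theorems in \cite[Section 4]{G22} and \cite[Section 4]{G24}, and the latter contains a counterpart of formula \eqref{equ:c}. There they are constructed on top of the auxiliary chain and controlled through exponential moments. Our contribution is to reach them directly from transience, which makes the rest of the machinery unnecessary for Theorem~\ref{th:main}. We do not revisit the central limit theorem or the analyticity result of \cite{G24}.

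Section~\ref{sec:setting} introduces the model and proves the addition formula. Section~\ref{sec:existence} constructs the regeneration times and proves Theorem~\ref{th:main}.

\section{Free Products, Random Walks and Capacity}\label{sec:setting}

\subsection{Free Products}

For $i\in\{1,2\}$, let $P_i=(p_i(u,v))_{u,v\in V_i}$ be a transition matrix on a finite or countable set $V_i$ with root $o_i$, and put $V_i^\times:=V_i\setminus\{o_i\}$. As in \cite{G24}, the sets $V_1,V_2$ are disjoint and have at least two elements each, the case $|V_1|=|V_2|=2$ is excluded, and every element of $V_i$ can be reached from $o_i$ under $P_i$. We number the factors so that $|V_1|\geq 3$. Loops $p_i(u,u)>0$ are allowed.

The free product $V$ is the set of finite words, including the empty word $o$, whose letters come alternately from $V_1^\times$ and $V_2^\times$. Both roots are read as the empty word. The \emph{type} $\delta(w)$ equals $i$ if the last letter of $w$ lies in $V_i^\times$, and $\delta(o):=0$. Let $H_i$ be the set of non-empty words whose \emph{first} letter lies in $V_i^\times$. If $\delta(w)\neq i$, we write $wB:=\{wx\mid x\in B\}$ for $B\subseteq H_i$, and we call $wH_i$ a \emph{branch at $w$}. There are two branches at $o$ and one at every other vertex.

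\subsection{The Random Walk}

Put $\bar p_i(wu,wv):=p_i(u,v)$ for $u,v\in V_i$ and $\delta(w)\neq i$, and let $\bar p_i$ vanish on all other pairs of words. For a fixed $\alpha\in(0,1)$, the walk $(X_n)_{n\in\N_0}$ has the transition probabilities
$$
p(x,y):=\alpha\,\bar p_1(x,y)+(1-\alpha)\,\bar p_2(x,y).
$$
We only consider trajectories whose steps have positive probability. A step appends a letter, or replaces or deletes the last letter, or leaves the word unchanged, with probabilities that depend on the last letter only. Hence every branch $wH_i$ has two properties:
\begin{itemize}
\item[(B1)] The walk can enter $wH_i$ only from $w$, and can leave it only to $w$.
\item[(B2)] $p(wx,wy)=p(x,y)$ for all $x\in H_i\cup\{o\}$ and $y\in H_i$.
\end{itemize}
For $M\subseteq V$, let $\Stay(M)$ be the event $[\forall n\geq 1: X_n\in M]$. By (B2), for $x\in H_i\cup\{o\}$, deleting the prefix $w$ maps the restriction of $\P_{wx}$ to $\Stay(wH_i)$ onto the restriction of $\P_x$ to $\Stay(H_i)$. In particular,
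$$
q_i:=\P_o[\Stay(H_i)]=\P_w[\Stay(wH_i)]\qquad\text{whenever }\delta(w)\neq i.
$$
From now on we fix letters $a\in V_1^\times$ and $b\in V_2^\times$ with $p(o,a)>0$ and $p(o,b)>0$, and we assume $\varrho<1$.

\begin{lemma}\label{lem:escape}
Both $q_1$ and $q_2$ are strictly positive.
\end{lemma}

\begin{proof}
Since $\sum_n\P[X_n=o]<\infty$, the probability of never returning to $o$ is positive. By (B1) it equals $q_1+q_2$. Stepping to $a$ and then staying in $aH_2\subset H_1$ gives $q_1\geq p(o,a)\,q_2$, and likewise $q_2\geq p(o,b)\,q_1$. So neither number can vanish.
\end{proof}

\subsection{An Addition Formula for the Capacity}

For a finite set $B\subset H_1$, define
\begin{equation}\label{equ:kappa}
\kappa(B):=-q_1+\sum_{x\in B\cup\{o\}}\P_x[\Stay(H_1\setminus B)].
\end{equation}
The summand for $x=o$ lies in $[0,q_1]$, and $\kappa(\emptyset)=0$. Therefore $|\kappa(B)|\leq|B|$. Placing a copy of $B$ in an empty branch changes the capacity by exactly $\kappa(B)$:

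\begin{lemma}\label{lem:addition}
Let $A\subset V$ and $B\subset H_1$ be finite, and let $w\in A$ satisfy $\delta(w)=2$ and $A\cap wH_1=\emptyset$. Then
$$
\Capa(A\cup wB)=\Capa(A)+\kappa(B).
$$
\end{lemma}

\begin{proof}
Put $A':=A\cup wB$. We compare $\Capa(A')$ with $\Capa(A)$ summand by summand, using (B1) and (B2).

A walk from $x\in A\setminus\{w\}$ cannot reach $wB$ without first hitting $w\in A$. So the summand for $x$ is unchanged.

A walk from $w$ that never returns to $w$ either never enters $wH_1$ or stays in $wH_1$ from time $1$ on. Trajectories of the first kind avoid $A'$ if and only if they avoid $A$. Those of the second kind contribute $q_1$ to $\P_w[S_A=\infty]$ and $\P_o[\Stay(H_1\setminus B)]$ to $\P_w[S_{A'}=\infty]$.

A walk from $wx$, $x\in B$, avoids $A'$ from time $1$ on if and only if it stays in $w(H_1\setminus B)$. So the new summand for $wx$ is $\P_x[\Stay(H_1\setminus B)]$.

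These changes add up to $\kappa(B)$.
\end{proof}

\section{Existence and Positivity of the Asymptotic Capacity}\label{sec:existence}

Call a time $n\in\N_0$ \emph{fresh} if $X_n\neq X_m$ for all $m<n$. Since $X_0=o$ lies in no branch, (B1) shows:
\begin{equation}\label{equ:fresh}
\text{if $n$ is fresh, then $\R_n$ meets no branch at $X_n$.}
\end{equation}
Call $n$ a \emph{regeneration time} if
$$
n\text{ is fresh},\qquad \delta(X_n)=2,\qquad\text{and}\qquad X_m\in X_nH_1\ \text{ for all } m>n.
$$
Time $0$ is never a regeneration time. Let $N_n$ be the number of regeneration times in $\{1,\dots,n\}$, and put $\theta:=p(o,b)\min\{q_1,q_2\}>0$.

\begin{lemma}\label{lem:count}
We have $\E[N_n]\geq\theta^2n/2$ for all $n\geq 1$, and $N_n\to\infty$ almost surely.
\end{lemma}

\begin{proof}
There is a branch at every vertex, so each visit to a vertex is the last one with probability at least $\theta$. Thus all states are transient, and almost surely there are infinitely many fresh times. Counting last visits also gives $\E|\R_{n-1}|\geq\theta n$.

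Let $E_m$ be the event that $m$ or $m+1$ is a regeneration time. Then
\begin{equation}\label{equ:trial}
\P[E_m\mid X_0,\dots,X_m]\geq\theta\qquad\text{whenever $m$ is fresh.}
\end{equation}
Indeed, if $\delta(X_m)=2$, it suffices to stay in $X_mH_1$. Otherwise it suffices to step to $X_mb$, which is unvisited by \eqref{equ:fresh}, and then to stay in $X_mbH_1$. Exactly $|\R_{n-1}|$ of the times $m<n$ are fresh, so
$$
2\,\E[N_n]\geq\sum_{m=0}^{n-1}\P[E_m]\geq\theta\,\E|\R_{n-1}|\geq\theta^2n.
$$

Now fix $l$ and let $F_l:=\bigcup_{m\geq l}E_m$. By \eqref{equ:trial}, almost surely $\P[F_l\mid X_0,\dots,X_m]\geq\theta$ for infinitely many $m$. L\'evy's zero-one law gives $\P[F_l]=1$. As $l$ is arbitrary, $N_n\to\infty$ almost surely.
\end{proof}

Let $T_0<T_1<\cdots$ be the regeneration times. Define the path $Y^{(k)}=(Y^{(k)}_m)_{m\geq0}$ by
$$
X_{T_k+m}=X_{T_k}Y^{(k)}_m.
$$
It starts at $o$ and then stays in $H_1$. For $k\geq1$, the $k$-th \emph{block} is the finite path
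$$
\Gamma_k:=\bigl(Y^{(k-1)}_m\bigr)_{0\leq m\leq T_k-T_{k-1}}.
$$

\begin{proposition}\label{prop:blocks}
The blocks $\Gamma_1,\Gamma_2,\dots$ are i.i.d., $\P[\Gamma_1=(o,a,ab)]>0$, and $\mu:=\E[T_1-T_0]$ is finite. Almost surely, $T_k/k\to\mu$ and $N_n/n\to1/\mu$.
\end{proposition}

\begin{proof}
Suppose that $n$ is a regeneration time. Then the other regeneration times can be recognized as follows.
\begin{itemize}
\item[(i)] A time $l<n$ is a regeneration time if and only if $l$ is fresh, $\delta(X_l)=2$ and $X_{l+1},\dots,X_n\in X_lH_1$. This holds because $X_n\in X_lH_1$ implies $X_nH_1\subset X_lH_1$. The criterion involves only $X_0,\dots,X_n$.
\item[(ii)] A time $n+m>n$ is a regeneration time if and only if $m$ is a regeneration time of the path $(X_{n+j})_{j\geq0}$ with the prefix $X_n$ deleted. Here freshness means the same for both paths, by \eqref{equ:fresh}.
\end{itemize}
Let $\pi=(x_0,\dots,x_n)$ be a possible value of $(X_0,\dots,X_{T_k})$. By (i),
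$$
\bigl[(X_0,\dots,X_{T_k})=\pi\bigr]=\bigl[(X_0,\dots,X_n)=\pi\bigr]\cap\bigl[\forall m>n: X_m\in x_nH_1\bigr].
$$
By the Markov property at the deterministic time $n$ and (B2), the conditional law of $Y^{(k)}$ given this event is $\Q:=\P_o[\,\cdot\mid\Stay(H_1)]$, whatever $k$ and $\pi$ are. By (i), $\pi$ determines $\Gamma_1,\dots,\Gamma_k$. By (ii), $\Gamma_{k+1}$ is the path $Y^{(k)}$ up to its first regeneration time. Hence the blocks are i.i.d.

A path which begins with $(o,a,ab)$ and then stays in $abH_1$ has first regeneration time $2$. These paths have $\Q$-probability $p(o,a)\,p(o,b)>0$, which proves the second claim.

The strong law gives $T_k/k\to\mu\in[1,\infty]$ almost surely. Since $T_{N_n-1}\leq n<T_{N_n}$ for $n\geq T_0$, it follows that $N_n/n\to1/\mu$ almost surely. As $0\leq N_n/n\leq1$, bounded convergence and Lemma~\ref{lem:count} yield $1/\mu\geq\theta^2/2$. So $\mu$ is finite.
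\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Existence.} Let $B_k\subset H_1$ be the set of vertices of $\Gamma_k$ other than $o$. Since $|\kappa(B_k)|\leq|B_k|\leq T_k-T_{k-1}$, the variables $\kappa(B_k)$ are i.i.d.\ and integrable by Proposition~\ref{prop:blocks}. For $n\geq T_k$ we have
$$
\R_n=\R_{T_k}\cup X_{T_k}\bigl\{Y^{(k)}_m\bigm| 1\leq m\leq n-T_k\bigr\}.
$$
By \eqref{equ:fresh}, Lemma~\ref{lem:addition} applies to this union and gives
$$
\Capa(\R_{T_{k+1}})=\Capa(\R_{T_k})+\kappa(B_{k+1})
\qquad\text{and}\qquad
\bigl|\Capa(\R_n)-\Capa(\R_{T_k})\bigr|\leq n-T_k.
$$
By the first relation and the strong law, $\Capa(\R_{T_k})/k\to\E[\kappa(B_1)]$ almost surely. In the second relation take $k=N_n-1$, so that $k/n\to1/\mu$ and $T_k/n\to1$. We obtain
\begin{equation}\label{equ:c}
\lim_{n\to\infty}\frac{\Capa(\R_n)}{n}=\frac{\E[\kappa(B_1)]}{\E[T_1-T_0]}=:\mathfrak{c}\qquad\text{almost surely.}
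\end{equation}
Since $\Capa(\R_n)\leq n+1$, we have $\mathfrak{c}\leq1$.

\emph{Positivity.} The last vertex $y$ of $\Gamma_1$ has type $2$, and $yH_1\subseteq H_1\setminus B_1$ by \eqref{equ:fresh} at time $T_1$. So the summand for $y$ in \eqref{equ:kappa} is at least $q_1$, and
\begin{equation}\label{equ:positive}
\kappa(B_1)\geq\sum_{x\in(B_1\cup\{o\})\setminus\{y\}}\P_x[\Stay(H_1\setminus B_1)]\geq0.
\end{equation}
Since $|V_1|\geq3$ and all of $V_1$ can be reached from $o_1$, there are $u\in\{o,a\}$ and $a'\in V_1^\times\setminus\{a\}$ with $p(u,a')>0$. On the event $[\Gamma_1=(o,a,ab)]$ we have $\{a'\}\cup a'H_2\subseteq H_1\setminus B_1$, so the summand for $u$ in \eqref{equ:positive} is at least $p(u,a')\,q_2>0$. This event has positive probability by Proposition~\ref{prop:blocks}. Hence $\E[\kappa(B_1)]>0$, and therefore $\mathfrak{c}>0$.
\end{proof}

\begin{remark}
The hypothesis $\varrho<1$ entered only in Lemma~\ref{lem:escape}, to ensure that $o$ is transient. Conversely, if $o$ is recurrent, then so is every vertex reachable from it, and $\Capa(\R_n)=0$ for all $n$. Thus, for every walk of Section~\ref{sec:setting}, with no condition on $\varrho$, the limit $\mathfrak{c}$ exists, and it is positive exactly when the walk is transient.
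\end{remark}

\begin{thebibliography}{99}

\bibitem{D} R.~Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

\bibitem{G07} L.~A. Gilch, \emph{Rate of escape of random walks on free products}, J. Aust. Math. Soc. \textbf{83} (2007), 31--54.

\bibitem{G22} L.~A. Gilch, \emph{Range of random walks on free products}, Stochastic Process. Appl. \textbf{149} (2022), 369--403.

\bibitem{G24} L.~A. Gilch, \emph{Asymptotic capacity of the range of random walks on free products of graphs}, Electron. J. Probab. \textbf{29} (2024), 1--38; arXiv:2209.09884.

\bibitem{G25} L.~A. Gilch, \emph{Central limit theorems for drift and entropy of random walks on free products}, arXiv:2510.17601 (2025).

\bibitem{GO} L.~A. Gilch and H.~Oppelmayer, \emph{Cone-additive functions for random walks on free products of graphs}, arXiv:2605.31300 (2026).

\bibitem{HMM} P.~Ha\"{\i}ssinsky, P.~Mathieu and S.~M\"uller, \emph{Renewal theory for random walks on surface groups}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 155--179.

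\bibitem{JO} N.~Jain and S.~Orey, \emph{On the range of random walk}, Israel J. Math. \textbf{6} (1968), 373--380.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres, \emph{Biased random walks on Galton--Watson trees}, Probab. Theory Related Fields \textbf{106} (1996), 249--264.

\bibitem{MSS} R.~Mrazovi\'c, N.~Sandri\'c and S.~\v{S}ebek, \emph{Capacity of the range of random walks on groups}, arXiv:2103.04588 (2021).

\bibitem{NW} T.~Nagnibeda and W.~Woess, \emph{Random walks on trees with finitely many cone types}, J. Theoret. Probab. \textbf{15} (2002), 383--422.

\end{thebibliography}

\end{document}
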